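\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Loc}{Loc}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
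\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\AMod}{A\text{-}\mathrm{Mod}}
\newcommand{\Ch}{\check{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Parametrizing silting and cosilting objects]{Parametrizing silting and cosilting objects beyond the noetherian and the minimal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen two parametrization theorems of Angeleri H\"ugel and Hrbek. Over a commutative ring of cardinality less than $\aleph_\omega$, we show that character duality is a bijection from silting objects of finite type to cosilting objects of cofinite type, so that both are classified by filtrations of the spectrum. The bound is sharp: over an integral domain of cardinality $\aleph_\omega$ we construct a cosilting object of cofinite type which is not the dual of any silting object. Over an arbitrary ring of weak global dimension at most one, we parametrize all t-structures with a definable coaisle, and all pure-injective cosilting objects, by chains of homological ring epimorphisms marked with torsion pairs. No minimality assumption is needed.
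\end{abstract}
\maketitle

\section{Introduction}

Two kinds of data are known to govern t-structures in the derived category of a ring $A$. When $A$ is commutative, the compactly generated t-structures correspond to filtrations of $\Spec A$ by Thomason subsets \cite{AJSa,H}. When $A$ has weak global dimension at most one, the smashing localizations correspond to homological ring epimorphisms \cite{KS,BSt}. Angeleri H\"ugel and Hrbek \cite{AH} used silting theory to obtain a parametrization theorem of each kind. The first identifies the silting objects of finite type over a commutative \emph{noetherian} ring with the non-degenerate filtrations of the spectrum \cite[Theorem 3.8]{AH}. The second identifies the chains of homological ring epimorphisms over a ring of weak global dimension at most one with the \emph{minimal} cosuspended TTF triples \cite[Theorem 5.12]{AH}.

In this paper we determine the cardinality up to which the noetherian hypothesis can be dropped from the first theorem, and we remove the minimality hypothesis from the second.

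Over any ring, the character dual $T\mapsto T^+$ embeds the equivalence classes of silting objects of finite type into those of cosilting objects of cofinite type \cite[Theorem 3.3]{AH}. It is shown there that every bounded cosilting complex of cofinite type lies in the image, and surjectivity is proved for commutative noetherian rings and for the Kronecker algebra. The general case is left open. Hrbek, Hu and Zhu \cite{HHZ} later classified the cosilting objects of cofinite type over every commutative ring by the non-degenerate Thomason filtrations. To our knowledge, it has remained undecided whether these filtrations always come from silting objects.

We prove in Theorem~\ref{T:positive} that they do whenever the filtration is defined by fewer than $\aleph_\omega$ finitely generated ideals. The same holds for all non-degenerate filtrations over rings of finite Krull dimension and over rings with noetherian spectrum. In Theorem~\ref{T:counter} we show that the answer is negative in general. The counterexample is an integral domain of cardinality $\aleph_\omega$, and it is constructed in ZFC. Thus $\aleph_\omega$ is the least cardinality of a commutative ring for which the silting-cosilting duality is not bijective (Theorem~\ref{T:commutative}).

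The positive result combines the Baire category theorem with the w-localization of Bhatt and Scholze \cite{BSch} and with a nilpotence argument of Mathew \cite{M}. Generation of the derived category by faithfully flat algebras was already used by Breaz, Hrbek and Modoi \cite{BHM} to descend bounded silting complexes. The cardinal $\aleph_\omega$ is also the threshold for descendability of faithfully flat maps, by work of Aoki \cite{Ao} and Zelich \cite{Z}. We need a failure of generation, which is stronger than a failure of descendability, and we obtain it from a vanishing theorem for \v{C}ech cohomology (Lemma~\ref{L:cech}).

Next, let $A$ be a possibly noncommutative ring of weak global dimension at most one. The minimal TTF triples do not account for all definable coaisles, not even over the Kronecker algebra \cite[Theorem 6.9]{AH}. Bazzoni and Hrbek \cite{BH} translated definable coaisles into sequences of classes of modules subject to closure conditions linking consecutive terms, and they classified these sequences over valuation domains. In Theorem~\ref{T:marked} we parametrize them over all rings of weak global dimension at most one. The parameter is a chain of homological epimorphisms $\lambda_n\colon A\to B_n$ together with a torsion pair for each connecting map $\mu_n\colon B_{n+1}\to B_n$. This torsion pair lives in the category of $B_{n+1}$-modules annihilated by $B_n\lten_A-$. It has to be of finite type, with $\Coker\mu_n$ torsion and $\Ker\mu_n$ torsion-free. The torsion pairs for different $n$ are chosen independently. A classification of all pure-injective cosilting objects follows (Theorem~\ref{T:cosilting}).

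The shape of this answer goes back to Stanley and van Roosmalen \cite{SvR}. They described t-structures in bounded derived categories of hereditary categories, assuming the existence of certain adjoints, by wide subcategories and torsion classes in perpendicular categories. Our rings need not be hereditary or coherent, and we show that definability supplies the required adjoints. For recent work on the stable case, see \cite{ST}.

Section 2 fixes notation and collects the results we quote. Section 3 treats the duality over commutative rings, including the counterexample. Marked chains of ring epimorphisms are studied in Section 4, which is independent of Section 3. The resulting classifications are stated in Section 5.

\section{Preliminaries}

\subsection{Notation}
Modules are left modules unless stated otherwise, and $\D(A)$ is the unbounded derived category of $\AMod$. We grade cohomologically and write $\D^{\le n}$, $\D^{\ge n}$ for the standard aisles and coaisles. For a class $\cX\subseteq\D(A)$ and $I\subseteq\Z$ we put
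$$\cX^{\perp_I}=\{Y\mid \Hom_{\D(A)}(X,Y[i])=0\text{ for all }X\in\cX,\ i\in I\},$$
and we define ${}^{\perp_I}\cX$ symmetrically. The localizing subcategory generated by $\cX$ is $\Loc\cX$. Localizing subcategories are closed under summands and under direct limits of complexes. If $A$ is commutative, they are also closed under $-\lten_AX$ for every $X$. We write $(-)^+=\Hom_\Z(-,\Q/\Z)$ and $(-)^*=\RHom_A(-,A)$.

A t-structure is a pair $(\cU,\cV)$ with $\cV=\cU^{\perp_0}$, as in \cite{AH}. It is \emph{non-degenerate} if $\bigcap_n\cU[n]=0=\bigcap_n\cV[n]$. For definable subcategories and TTF triples we refer to \cite[Section 2]{AH}. The coaisle $\cV$ is definable exactly when the t-structure is homotopically smashing \cite[Remark 8.9]{SS}.

\subsection{Silting-cosilting duality}
An object $T$ is \emph{silting} if $(T^{\perp_{>0}},T^{\perp_{\le0}})$ is a t-structure, and $C$ is \emph{cosilting} if $({}^{\perp_{\le0}}C,{}^{\perp_{>0}}C)$ is one. Objects inducing the same t-structure are \emph{equivalent}. We say that $T$ is of \emph{finite type}, or that $C$ is of \emph{cofinite type}, if $T^{\perp_{>0}}$, respectively ${}^{\perp_{>0}}C$, equals $\cS^{\perp_0}$ for a set $\cS$ of compact objects.

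\begin{lemma}\label{L:criterion}
Let $C\in\D(A)$ be a cosilting object with coaisle $\cV=\cS^{\perp_0}$, where $\cS$ consists of compact objects. Put $\cV'=(\cS^*)^{\perp_0}\subseteq\D(A^{\mathrm{op}})$. The following are equivalent:
\begin{enumerate}
\item[(i)] $C$ is equivalent to $T^+$ for a silting object $T$ of finite type;
\item[(ii)] $C$ is equivalent to $T^+$ for some silting object $T$;
\item[(iii)] $\cV'^{\perp_\Z}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (i) implies (ii). By \cite[Lemma 2.5]{AH}, we have $X\in\cV'$ if and only if $X^+\in\cV$. Under (ii) we get $T\in\cV'$, so $\cV'^{\perp_\Z}\subseteq T^{\perp_\Z}=0$.

Assume (iii). By \cite[Lemma 3.2]{AH}, the TTF triple $(\cU',\cV',\cW')$ generated by $\cS^*$ is suspended and $\bigcap_n\cV'[n]=0$. Also $\bigcap_n\cW'[n]=\cV'^{\perp_\Z}=0$. The triple is therefore induced by a silting object $T$ of finite type \cite[Corollary 2.14]{AH}, and $T^+$ is a cosilting object with coaisle $\cV$ \cite[Theorem 3.3]{AH}.
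\end{proof}

\subsection{Thomason filtrations}\label{SS:thomason}
Let $A$ be commutative. For a finite, possibly empty, tuple $a$ in $A$, let $V(a)\subseteq\Spec A$ be its zero set and $K(a)$ its Koszul complex, placed in degrees $\le0$. A \emph{Thomason set} is a union of sets $V(a)$. The sets $C(a,f)=V(a)\setminus V(f)$ with $f\in A$ form a basis of clopen sets for the \emph{constructible topology}. This topology is compact Hausdorff, and Thomason sets are open in it.

A \emph{Thomason filtration} is a decreasing sequence $\Phi=(\Phi(n))_{n\in\Z}$ of Thomason sets. It is \emph{non-degenerate} if its union is $\Spec A$ and its intersection is empty. By \cite[Theorem 5.1]{H}, the assignment
$$\Phi\mapsto\cV_\Phi=\{K(a)[-n]\mid n\in\Z,\ V(a)\subseteq\Phi(n)\}^{\perp_0}$$
is a bijection onto the coaisles of compactly generated t-structures. The non-degenerate filtrations correspond to the equivalence classes of cosilting objects of cofinite type \cite[Proposition 5.12]{HHZ}. Since $\Hom_{\D(A)}(K(a)^*[n],X)=H^{-n}(K(a)\otimes_AX)$ and $\Phi$ decreases, the class $\cV'$ of Lemma~\ref{L:criterion} is
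\begin{equation}\label{E:dual}
\cV'_\Phi=\{X\mid K(a)\otimes_AX\in\D^{\le -n-1}\text{ whenever }V(a)\subseteq\Phi(n)\}.
\end{equation}
We call a non-degenerate filtration $\Phi$ \emph{silting} if $(\cV'_\Phi)^{\perp_\Z}=0$.

Let $\Ch(a)=(\prod_iA_{a_i}\to\prod_{i<j}A_{a_ia_j}\to\cdots)$ be the \v{C}ech complex, starting in degree zero, with its augmentation $A\to\Ch(a)$. For a set $\cA$ of tuples put
$$\Ch(\cA)=\varinjlim_{E\subseteq\cA\text{ finite}}\ \bigotimes_{a\in E}\Ch(a),$$
where the transition maps come from the augmentations. The usual properties of $\Ch(a)$ give the following.
\begin{enumerate}
\item[(C1)] The cone of $A\to\Ch(\cA)$ lies in $\Loc\{K(a)\mid a\in\cA\}$, and $K(a)\otimes_A\Ch(\cA)$ is acyclic for $a\in\cA$.
\item[(C2)] $H^i\Ch(\cA)$ is a direct limit of groups $H^i(U,\cO_U)$ with $U\subseteq\Spec A$ quasi-compact open.
\item[(C3)] Every tuple in $\cA$ generates the unit ideal of the $A$-algebra $\Ch^0(\cA)$, and each term of $\Ch(\cA)$ is a module over this algebra.
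\end{enumerate}
In (C3), the ring $\prod_iA_{a_i}$ acts on $A_{a_{i_0}\cdots a_{i_p}}$ through its factor of index $i_0$.

\section{Silting-cosilting duality over commutative rings}

All rings in this section are commutative. In subsection~\ref{SS:positive} we give sufficient conditions for a non-degenerate filtration to be silting. In subsection~\ref{SS:counter} we construct one which is not.

\subsection{Silting filtrations}\label{SS:positive}
Fix a non-degenerate Thomason filtration $\Phi$ of $\Spec A$ and an object $Y\in(\cV'_\Phi)^{\perp_\Z}$. The class
$$\cN=\{X\in\D(A)\mid\RHom_A(X,Y)=0\}$$
is localizing and contains $\cV'_\Phi$. We have $Y=0$ if and only if $A\in\cN$. Let us say that an $A$-algebra $F$ \emph{avoids} a subset of $\Spec A$ if the image of $\Spec F$ is disjoint from it.

\begin{lemma}\label{L:local}
Let $n\in\Z$, and let $X$ be a cohomologically bounded above complex with $K(a)\otimes_AX$ acyclic whenever $V(a)\subseteq\Phi(n)$. Then $X\in\cN$. In particular, $\cN$ contains every $A$-algebra avoiding some $\Phi(n)$.
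\end{lemma}
\begin{proof}
After a shift, $X\in\D^{\le-n}$. Let $V(a)\subseteq\Phi(j)$. If $j\ge n$, then $K(a)\otimes_AX$ is acyclic. If $j<n$, it lies in $\D^{\le-n}\subseteq\D^{\le-j-1}$. So $X\in\cV'_\Phi$ by \eqref{E:dual}. In an algebra avoiding $\Phi(n)$, every tuple $a$ with $V(a)\subseteq\Phi(n)$ generates the unit ideal, so its Koszul complex is acyclic.
\end{proof}

By \cite[Lemmas 2.1.4 and 2.2.4]{BSch}, every ring $R$ has a faithfully flat algebra $R^Z$, its \emph{w-localization}, whose set of maximal ideals is closed in $\Spec R^Z$ and maps homeomorphically onto the profinite space $\pi_0(\Spec R^Z)$.

\begin{proposition}\label{P:wlocal}
Let $(\Psi(n))_n$ be a decreasing sequence of Thomason subsets of $\Spec R$ with empty intersection. Let $\cL\subseteq\D(R)$ be a localizing subcategory containing all flat $R$-algebras which avoid some $\Psi(n)$. Then $R^Z\in\cL$. If the projective dimensions of flat $R$-modules are bounded, then $R\in\cL$.
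\end{proposition}
\begin{proof}
Put $S=R^Z$, and let $\Omega$ be its space of maximal ideals. Each clopen $U\subseteq\Omega$ corresponds to an idempotent $e_U\in S$. For a closed $G\subseteq\Omega$, let $S_G$ be the quotient of $S$ by the $e_U$ with $U\cap G=\emptyset$. This is a flat $R$-algebra whose maximal ideals are the points of $G$.

Let $\Omega_n$ consist of the points of $\Omega$ lying over the complement of $\Psi(n)$. As $\Omega$ is a Hausdorff closed subspace of $\Spec S$, its topology is the constructible one. Hence the $\Omega_n$ are closed, and they cover $\Omega$. If $G\subseteq\Omega_n$, then $S_G$ avoids $\Psi(n)$, because $\Psi(n)$ is closed under specialization. So $S_G\in\cL$ in this case.

Let $O$ be the union of all clopen $U$ with $e_US\in\cL$. By compactness, $e_US\in\cL$ for every clopen $U\subseteq O$. Suppose that $F=\Omega\setminus O$ is not empty. Baire's theorem gives an integer $n$ and a clopen $U$ such that $G=U\cap F$ is non-empty and contained in $\Omega_n$. The kernel of the surjection $e_US\to S_G$ is the directed union of the $e_{U'}S$ with $U'\subseteq U\setminus G\subseteq O$ clopen, so it lies in $\cL$. Thus $e_US\in\cL$, which contradicts $G\ne\emptyset$. Therefore $O=\Omega$ and $S\in\cL$.

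For the last claim we use the argument of \cite[Section 3.3]{M}. The module $N=S/R$ is flat. Let $\varphi\colon N[-1]\to R$ be the connecting morphism. The cone of $\varphi^{\otimes r}\colon N^{\otimes r}[-r]\to R$ is an iterated extension of the objects $S\otimes_RN^{\otimes i}[-i]$ with $i<r$, so it belongs to $\cL$. If $r$ exceeds the bound on projective dimensions, then $\varphi^{\otimes r}\in\Ext^r_R(N^{\otimes r},R)=0$, and $R$ is a summand of this cone.
\end{proof}

To cover large rings of small dimension we need a second use of the constructible topology. It is in the spirit of the local-to-global arguments of \cite{St,BGS}.

\begin{lemma}\label{L:cover}
If $C(a,f)\subseteq\bigcup_{i\in I}C(a_i,f_i)$, then $K(a)_f\in\Loc\{K(a_i)_{f_i}\mid i\in I\}$.
\end{lemma}
\begin{proof}
By compactness we may take $I$ finite. List the entries of all the $a_i$ and all the $f_i$, with repetitions, as $g_1,\dots,g_t$. We have $A\in\Loc\{K(g),A_g\}$ for every $g\in A$. So $K(a)_f$ lies in the localizing subcategory generated by the complexes $K(a)_f\otimes E$, where $E=E_1\otimes\dots\otimes E_t$ and $E_j\in\{K(g_j),A_{g_j}\}$.

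Such a complex has the form $K(b)_h$ with $C(b,h)\subseteq C(a,f)$. It is acyclic if $C(b,h)$ is empty. Otherwise pick $\p\in C(b,h)$ and $i$ with $\p\in C(a_i,f_i)$. Then $E_j=K(g_j)$ exactly when $g_j\in\p$, so $K(a_i)_{f_i}$ is a tensor factor of $E$.
\end{proof}

\begin{lemma}\label{L:patch}
Assume that for every non-empty set $F\subseteq\Spec A$ which is closed in the constructible topology there are a basic set $C(a,f)$ and a set $\cA$ of tuples such that
$$C(a,f)\cap F\ne\emptyset,\qquad C(a,f)\cap F\cap V(b)=\emptyset\ \text{ for all }b\in\cA,\qquad\Ch(\cA)\in\cN.$$
Then $A\in\cN$.
\end{lemma}
\begin{proof}
Let $O$ be the union of the sets $C(a,f)$ with $K(a)_f\in\cN$. By Lemma~\ref{L:cover}, every $C(a,f)\subseteq O$ satisfies $K(a)_f\in\cN$. It therefore suffices to show that $F=\Spec A\setminus O$ is empty.

If it is not, choose $a$, $f$ and $\cA$ as in the statement. For $b\in\cA$ we have $C(a,f)\cap V(b)\subseteq O$, so $K(a)_f\otimes K(b)\in\cN$. By (C1), the cone of $K(a)_f\to K(a)_f\otimes\Ch(\cA)$ lies in $\cN$. So does the target of this map. Hence $K(a)_f\in\cN$ and $C(a,f)\subseteq O$, a contradiction.
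\end{proof}

\begin{theorem}\label{T:positive}
A non-degenerate Thomason filtration $\Phi$ over a commutative ring $A$ is silting in each of the following cases.
\begin{enumerate}
\item[(a)] There is a set $\cA$ of tuples with $|\cA|<\aleph_\omega$ such that each $\Phi(n)$ is a union of sets $V(a)$ with $a\in\cA$.
\item[(b)] The projective dimensions of flat $A$-modules are bounded.
\item[(c)] There is $d$ with $H^i(U,\cO_U)=0$ for all $i>d$ and all quasi-compact open $U\subseteq\Spec A$.
\item[(d)] The space $\Spec A$ is noetherian.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case we show that $A\in\cN$.

(a) Say $|\cA|\le\aleph_d$. Take the subring generated by the entries of the tuples in $\cA$. For each of its tuples that generates the unit ideal of $A$, adjoin coefficients witnessing this. Repeating the process countably often yields a subring $R$ with $|R|\le\aleph_d$ whose proper ideals generate proper ideals of $A$. Every maximal ideal of $R$ then lies in the image of $\Spec A$.

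Let $\Psi(n)\subseteq\Spec R$ be the union of the zero sets of those $a\in\cA$ for which $V(a)\subseteq\Phi(n)$. These sets decrease, and the preimage of $\Psi(n)$ in $\Spec A$ is $\Phi(n)$. Their intersection is closed under specialization and contains no maximal ideal, so it is empty.

If a flat $R$-algebra $F$ avoids $\Psi(n)$, then $A\otimes_RF$ avoids $\Phi(n)$. By Lemma~\ref{L:local}, all such $F$ belong to the localizing subcategory $\{X\in\D(R)\mid A\lten_RX\in\cN\}$. Flat modules over a ring of cardinality at most $\aleph_d$ have projective dimension at most $d+1$ \cite{GJ}. So Proposition~\ref{P:wlocal} shows that this subcategory contains $R$, that is, $A\in\cN$.

(b) Apply Lemma~\ref{L:local} and Proposition~\ref{P:wlocal} with $R=A$.

(c) We verify the hypothesis of Lemma~\ref{L:patch}. The closed sets $F\setminus\Phi(n)$ cover $F$. By Baire's theorem, some non-empty set $C(a,f)\cap F$ is disjoint from some $\Phi(n)$. Let $\cA$ consist of all $b$ with $V(b)\subseteq\Phi(n)$. By (C2) the complex $\Ch(\cA)$ has bounded cohomology, so it lies in $\cN$ by (C1) and Lemma~\ref{L:local}.

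(d) We use Lemma~\ref{L:patch} again. Choose $\p\in F$ maximal under inclusion, and a tuple $a$ with $V(a)=V(\p)$. Then $C(a,1)\cap F=\{\p\}$. For $\cA=A\setminus\p$, viewed as a set of tuples of length one, we have $\Ch(\cA)=A_\p$. This algebra avoids every $\Phi(n)$ which does not contain $\p$, so it lies in $\cN$.
\end{proof}

\subsection{A filtration which is not silting}\label{SS:counter}
Let $k$ be a countable field. For $m\ge1$ choose pairwise disjoint sets $\Lambda_m$ with $|\Lambda_m|=\aleph_m$, which we call \emph{blocks}, and let $\Lambda$ be their union. For $\alpha\in\Lambda_m$ let $x_\alpha$ be a tuple of $m+1$ variables. Put
$$P_m=k[x_\alpha\mid\alpha\in\Lambda_m],\qquad P=k[x_\alpha\mid\alpha\in\Lambda].$$
For each ordered pair $(\alpha,\beta)$ of indices from different blocks, let $u_{\alpha\beta}$ be a further tuple of variables, of the same length as $x_\alpha$. Writing $\cdot$ for the dot product, define
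\begin{equation}\label{E:ring}
A=P[u_{\alpha\beta}]\big/\big(u_{\alpha\beta}\cdot x_\alpha+u_{\beta\alpha}\cdot x_\beta-1\mid\alpha,\beta\text{ in different blocks}\big).
\end{equation}

The ring $A$ is a tensor product over $P$ of algebras of the form $P[w]/(w\cdot y-1)$, with $y$ a tuple in $P$. Each of these is flat over $P$: the $y_i$ generate its unit ideal, and inverting $y_i$ turns it into a polynomial ring over $P_{y_i}$. Hence $A$ is flat over $P$. Its generic fibre is a polynomial ring over a field, so $A$ is an integral domain. Clearly $|A|=\aleph_\omega$.

Set
$$\Phi(n)=\Spec A\quad(n\le0),\qquad\Phi(n)=\bigcup_{m\ge n}\ \bigcup_{\alpha\in\Lambda_m}V(x_\alpha)\quad(n\ge1).$$
By \eqref{E:ring}, the sets $V(x_\alpha)$ and $V(x_\beta)$ are disjoint when $\alpha$ and $\beta$ lie in different blocks. So $\Phi$ is non-degenerate. We will show that
$$Y=\Ch(\{x_\alpha\mid\alpha\in\Lambda\})$$
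is a non-zero object of $(\cV'_\Phi)^{\perp_\Z}$. For each $m$ we compare it with
$$Y_m=\Ch(\{x_\beta\mid\beta\notin\Lambda_m\}).$$

\begin{lemma}\label{L:approx}
We have $H^0(Y)\cong A$. For every $m\ge1$, the cone of $Y_m\to Y$ lies in $\D^{\ge m}$, and each term of $Y_m$ is free as a $P_m$-module.
\end{lemma}
\begin{proof}
Let $\alpha\in\Lambda_m$. The \v{C}ech complex of $x_\alpha$ over $k[x_\alpha]$ has cohomology $k[x_\alpha]$ in degree zero, and its only other cohomology is in degree $m$. The first two claims follow over $P$ from the K\"unneth formula over $k$. They pass to $A$ by flatness.

Put $P'=k[x_\beta\mid\beta\notin\Lambda_m]$. By (C3), a term of $Y_m$ has the form $A\otimes_{P'}Q$, where $Q$ is a module over a $P'$-algebra $S$ in which each $x_\beta$ with $\beta\notin\Lambda_m$ generates the unit ideal. Choose tuples $s_\beta$ in $S$ with $s_\beta\cdot x_\beta=1$. In the presentation of $A\otimes_{P'}S$ over $S\otimes_kP_m$ given by \eqref{E:ring}, make the invertible change of variables
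$$u'_{\beta\alpha}=u_{\beta\alpha}+(u_{\alpha\beta}\cdot x_\alpha)\,s_\beta\qquad(\alpha\in\Lambda_m,\ \beta\notin\Lambda_m),$$
leaving all other variables fixed. The relation for the pair $\alpha,\beta$ becomes $u'_{\beta\alpha}\cdot x_\beta=1$. Now no relation involves a variable of $P_m$. Thus $A\otimes_{P'}S\cong S'\otimes_kP_m$ as $S\otimes_kP_m$-algebras, for some $S$-algebra $S'$. It follows that $A\otimes_{P'}Q\cong(S'\otimes_SQ)\otimes_kP_m$, which is free over $P_m$.
\end{proof}

For a $P_m$-module $N$ and $\Delta\subseteq\Lambda_m$, define a complex $C^\bullet(\Delta,N)$ in degrees $\ge-1$ by
$$C^{-1}(\Delta,N)=N,\qquad C^p(\Delta,N)=\prod_{(\alpha_0,\dots,\alpha_p)\in\Delta^{p+1}}N/(x_{\alpha_0},\dots,x_{\alpha_p})N.$$
The differential $\delta$ is the usual alternating sum. This is the augmented \v{C}ech complex of the family of \emph{closed} sets $V(x_\alpha)$. The next proof is a cardinal induction of the type used by Holt \cite{Ho} for the cohomology of uncountable locally finite groups.

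\begin{lemma}\label{L:cech}
If $N$ is a free $P_m$-module and $|\Delta|=\aleph_n$, then $C^\bullet(\Delta,N)\in\D^{\ge n}$.
\end{lemma}
\begin{proof}
Write $N=W\otimes_kP_m$, and let $\pi_\alpha$ be the $k$-linear endomorphism of $N$ which sets $x_\alpha=0$. The $\pi_\alpha$ are commuting idempotents, and each element of $N$ is fixed by all but finitely many of them. We identify $N/(x_{\alpha_0},\dots,x_{\alpha_p})N$ with $\pi_{\alpha_0}\cdots\pi_{\alpha_p}N$. Then
$$(\delta c)(\alpha_0,\dots,\alpha_p)=\sum_i(-1)^i\,\pi_{\alpha_i}\,c(\alpha_0,\dots,\widehat{\alpha_i},\dots,\alpha_p).$$
Since $\Delta$ is infinite, $\delta$ is injective in degree $-1$. This settles the case $n=0$.

We proceed by induction on $n$. Let $n\ge1$ and $0\le p\le n-1$, and let $z\in C^p(\Delta,N)$ be a cocycle.

First we show that the restriction of $z$ to any $\Delta'\subseteq\Delta$ of cardinality $\aleph_{n-1}$ is a coboundary. This restriction takes at most $\aleph_{n-1}$ values, so there is $\beta\in\Delta$ such that $\pi_\beta$ fixes all of them. Put $w(\alpha_0,\dots,\alpha_{p-1})=z(\beta,\alpha_0,\dots,\alpha_{p-1})$. This defines an element of $C^{p-1}(\Delta',N)$. For $\alpha_0,\dots,\alpha_p\in\Delta'$ we get
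$$0=(\delta z)(\beta,\alpha_0,\dots,\alpha_p)=z(\alpha_0,\dots,\alpha_p)-(\delta w)(\alpha_0,\dots,\alpha_p),$$
as required.

Now write $\Delta$ as the union of a continuous increasing chain $(\Delta_\xi)_{\xi<\omega_n}$ of subsets of cardinality $\aleph_{n-1}$. We construct $w_\xi\in C^{p-1}(\Delta_\xi,N)$, compatible under restriction, with $\delta w_\xi=z|_{\Delta_\xi}$. The previous paragraph gives $w_0$, and at limit ordinals we take the common extension of the earlier $w_\xi$.

Given $w_\xi$, choose $w'$ with $\delta w'=z|_{\Delta_{\xi+1}}$. Then $w'|_{\Delta_\xi}-w_\xi$ is a cocycle of degree $p-1\le n-2$. By the induction hypothesis it equals $\delta t$ for some $t\in C^{p-2}(\Delta_\xi,N)$. Restriction of cochains is surjective, so $t$ extends to a cochain $\tilde t$ on $\Delta_{\xi+1}$. Put $w_{\xi+1}=w'-\delta\tilde t$. The common extension $w$ of all the $w_\xi$ satisfies $\delta w=z$.
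\end{proof}

\begin{theorem}\label{T:counter}
Over the integral domain $A$ of cardinality $\aleph_\omega$ defined in \eqref{E:ring}, the non-degenerate filtration $\Phi$ is not silting. The corresponding cosilting object of cofinite type is not equivalent to $T^+$ for any silting object $T$.
\end{theorem}
\begin{proof}
Fix $m\ge1$ and put $\cW_m=(\cV'_\Phi)^{\perp_{\le m}}$. This class is closed under products, extensions and negative shifts. We show in four steps that it contains $Y$.

(1) Since $\Phi(0)=\Spec A$, formula \eqref{E:dual} for the empty tuple gives $\cV'_\Phi\subseteq\D^{\le-1}$. Hence $\D^{\ge m}\subseteq\cW_m$. By brutal truncation at degree $m$, it follows that $\cW_m$ contains every complex concentrated in degrees $\ge0$ whose terms lie in $\cW_m$.

(2) Let $M$ be an $A$-module annihilated by $x_\alpha$ for some $\alpha\in\Lambda_m$. As $A$ is flat over $P$, the complex $K(x_\alpha)$ resolves $\bar A=A/(x_\alpha)$. For $X\in\cV'_\Phi$ we thus have $\bar A\lten_AX\in\D^{\le-m-1}$. Therefore
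$$\Hom_{\D(A)}(X,M[j])\cong\Hom_{\D(\bar A)}(\bar A\lten_AX,M[j])=0\qquad(j\le m),$$
and $M\in\cW_m$.

(3) Let $N$ be an $A$-module which is free over $P_m$. Then $C^\bullet=C^\bullet(\Lambda_m,N)$ is a complex of $A$-modules. Its brutal truncation $C^{\ge0}$ fits into a triangle
$$C^\bullet[-1]\to N\to C^{\ge0}\to C^\bullet.$$
The terms of $C^{\ge0}$ are products of modules as in (2), so $C^{\ge0}\in\cW_m$ by (1). Lemma~\ref{L:cech} and (1) give $C^\bullet[-1]\in\cW_m$. Hence $N\in\cW_m$.

(4) By Lemma~\ref{L:approx}, (3) and (1), both $Y_m$ and the cone of $Y_m\to Y$ lie in $\cW_m$. So $Y\in\cW_m$.

Since $m$ was arbitrary, $Y\in(\cV'_\Phi)^{\perp_\Z}$. We have $Y\ne0$ by Lemma~\ref{L:approx}. The last claim follows from Lemma~\ref{L:criterion}.
\end{proof}

\begin{corollary}
For this ring, the faithfully flat algebra $A^Z$ does not generate $\D(A)$.
\end{corollary}
\begin{proof}
Lemma~\ref{L:local} and Proposition~\ref{P:wlocal} give $\RHom_A(A^Z,Y)=0$.
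\end{proof}

\section{TTF triples and marked chains of ring epimorphisms}

Throughout this section, $A$ is a ring of weak global dimension at most one, not necessarily commutative. We first attach a t-structure to each marked chain of ring epimorphisms. We then show that every definable coaisle is obtained from exactly one reduced marked chain.

Our starting point is the following translation to modules. Call an increasing sequence $(\cV_n)_{n\in\Z}$ of definable, extension-closed subcategories of $\AMod$ a \emph{coaisle sequence} if
\begin{equation}\label{E:sequence}
\Ker f\in\cV_n\ \text{ and }\ \Coker f\in\cV_{n+1}\quad\text{for all }f\colon M\to N,\ M\in\cV_n,\ N\in\cV_{n+1}.
\end{equation}
By \cite[Proposition 3.7]{BH} and \cite[Proposition 5.1]{AH}, the rule
$$\cV=\{X\in\D(A)\mid H^n(X)\in\cV_n\text{ for all }n\}$$
is a bijection from coaisle sequences to definable coaisles.

\subsection{Reminder on homological epimorphisms}
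A subcategory of $\AMod$ is \emph{bireflective} if it is closed under products, coproducts, kernels and cokernels. These subcategories are exactly the categories $\cX=B\text{-}\mathrm{Mod}$ for ring epimorphisms $\lambda\colon A\to B$, and $\cX$ determines $\lambda$ up to equivalence. In our situation, $\lambda$ is homological if and only if $\Tor_1^A(B,B)=0$, if and only if $\cX$ is closed under extensions; see \cite[Section 4.1]{AH}.

Let $\lambda$ be homological. Put $\cL=\{M\in\AMod\mid B\lten_AM=0\}$ and
$$\gamma^iM=H^i\big(\Cone(\lambda)[-1]\lten_AM\big).$$
The next lemma is the five-term sequence of Krause and \v{S}\v{t}ov\'i\v{c}ek \cite{KS}, adapted to weak dimension one.

\begin{lemma}\label{L:five}
The class $\cL$ is closed under kernels, cokernels, extensions and coproducts. The functors $\gamma^i$ commute with direct limits and vanish for $i\ne0,1$. For each module $M$ we have $\gamma^0M,\gamma^1M\in\cL$, and there is an exact sequence
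\begin{equation}\label{E:five}
0\to\Tor_1^A(B,M)\to\gamma^0M\to M\to B\otimes_AM\to\gamma^1M\to0.
\end{equation}
Moreover, $M\in\cX$ if and only if $\gamma^0M=\gamma^1M=0$, and $\gamma^0$ is right adjoint to the inclusion of $\cL$ in $\AMod$.
\end{lemma}
\begin{proof}
The functor $B\otimes_A-$ is right exact and $\Tor_1^A(B,-)$ is left exact. So $\cL$ is closed under images, and its other closure properties follow from long exact sequences.

Put $\Gamma M=\Cone(\lambda)[-1]\lten_AM$. Its cohomology commutes with direct limits. The triangle $\Gamma M\to M\to B\lten_AM\to\Gamma M[1]$ gives \eqref{E:five}, the vanishing of the other $\gamma^i$, and the description of $\cX$. For every complex $Z$ there are K\"unneth sequences
\begin{equation}\label{E:kunneth}
0\to B\otimes_AH^i(Z)\to H^i(B\lten_AZ)\to\Tor_1^A(B,H^{i+1}(Z))\to0.
\end{equation}
Since $B\lten_A\Gamma M=0$, they show that $\gamma^iM\in\cL$. Finally, any $L\in\cL$ satisfies $\RHom_A(L,B\lten_AM)=0$ by adjunction. Hence
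$$\Hom_A(L,M)\cong\Hom_{\D(A)}(L,\Gamma M)\cong\Hom_A(L,\gamma^0M).\qedhere$$
\end{proof}

\subsection{Constructing t-structures from marked chains}
Let $(\lambda_n\colon A\to B_n)_{n\in\Z}$ be a chain of homological epimorphisms, meaning that $\cX_n\subseteq\cX_{n+1}$ for all $n$. Here $\cX_n$, $\cL_n$ and $\gamma^i_n$ refer to $\lambda_n$. Let $\mu_n\colon B_{n+1}\to B_n$ be the ring homomorphism with $\mu_n\lambda_{n+1}=\lambda_n$, and put
$$\cE_n=\cL_n\cap\cX_{n+1}.$$
This is an exact abelian subcategory of $\AMod$, closed under extensions and coproducts. For $M\in\cX_{n+1}$, the sequence \eqref{E:five} for $\lambda_n$ shows that $\gamma^0_nM$ and $\gamma^1_nM$ lie in $\cE_n$. In particular $\cE_n$ has products, obtained by applying $\gamma_n^0$ to products of modules. Since $B_n\lten_AB_{n+1}\cong B_n$, we have
\begin{equation}\label{E:mu}
\gamma^0_nB_{n+1}=\Ker\mu_n,\qquad\gamma^1_nB_{n+1}=\Coker\mu_n.
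\end{equation}

\begin{definition}\label{D:marked}
A \emph{marked chain} is a chain $(\lambda_n)$ of homological epimorphisms together with a torsion pair $(\cT_n,\cF_n)$ in $\cE_n$ for each $n$, such that $\cF_n$ is closed under direct limits and $\Coker\mu_n\in\cT_n$. It is \emph{reduced} if in addition $\Ker\mu_n\in\cF_n$ for all $n$. Two marked chains are \emph{equivalent} if they have the same categories $\cX_n$ and the same torsion pairs.
\end{definition}

\begin{proposition}\label{P:construction}
For every marked chain, the classes
$$\cV_n=\{M\in\cX_{n+1}\mid\gamma^0_nM\in\cF_n\}=\{M\in\cX_{n+1}\mid\Hom_A(\cT_n,M)=0\}$$
form a coaisle sequence with $\cX_n\subseteq\cV_n\subseteq\cX_{n+1}$.
\end{proposition}
\begin{proof}
The two descriptions agree by adjunction. The first gives the inclusions and closure under direct limits. The second gives closure under products and extensions. It also gives closure under pure submodules, because $\cX_{n+1}$ is definable. So each $\cV_n$ is definable.

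To check \eqref{E:sequence}, take $f\colon M\to N$ with $M\in\cV_{n-1}$ and $N\in\cV_n$. Its kernel $K$, image $I$ and cokernel $Q$ lie in $\cX_{n+1}$. Since $M\in\cX_n$, we have $\gamma_n^0M=\gamma_n^1M=0$. The long exact sequences for $\gamma_n^\bullet$ therefore give
$$\gamma^0_nK=0,\qquad\gamma^0_nI\cong\gamma^1_nK,\qquad\gamma^1_nI=0,$$
and an exact sequence $0\to\gamma^0_nI\to\gamma^0_nN\to\gamma^0_nQ\to0$.

The module $K$ is a quotient of a free $B_{n+1}$-module, and $\gamma^1_n$ is right exact and preserves coproducts. By \eqref{E:mu}, $\gamma^1_nK$ is a quotient of a coproduct of copies of $\Coker\mu_n$, so it lies in $\cT_n$. On the other hand, $\gamma^0_nI$ embeds in $\gamma^0_nN\in\cF_n$. Thus $\gamma^0_nI\cong\gamma^1_nK=0$.

It follows that $K\in\cX_n$. As $K\subseteq M$, we get $K\in\cV_{n-1}$. It also follows that $\gamma^0_nQ\cong\gamma^0_nN\in\cF_n$, so $Q\in\cV_n$.
\end{proof}

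\begin{remark}
Every chain has the marking $(\cT_n,\cF_n)=(\cE_n,0)$. By \eqref{E:five} and the left exactness of $\gamma_n^0$, it gives $\cV_n=\cX_{n+1}\cap\Cogen\cX_n$. This is the construction of \cite[Proposition 5.4]{AH}. The marking is reduced exactly when all $\mu_n$ are injective. In the other cases, the reduced chain obtained below for the same t-structure is a different one.
\end{remark}

\subsection{Recovering the marked chain}
Now fix a coaisle sequence $(\cV_n)$ and define
$$\cX_n=\{X\in\cV_n\mid X\text{ is a quotient of a module in }\cV_{n-1}\}.$$
Then $\cX_n\subseteq\cV_n\subseteq\cX_{n+1}$ for all $n$.

\begin{lemma}\label{L:recover}
The following hold for every $n$.
\begin{enumerate}
\item If $f\colon X\to V$ with $X\in\cX_n$ and $V\in\cV_n$, then $\Ker f\in\cX_n$ and $\Coker f\in\cV_n$.
\item $\cX_n$ is bireflective.
\item If $V\in\cV_n$ and $N\subseteq V$ with $N\in\cX_{n+1}$, then $N\in\cV_n$.
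\item The epimorphism $\lambda_{n+1}\colon A\to B_{n+1}$ corresponding to $\cX_{n+1}$ is homological, and $B_{n+1}\in\cV_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a surjection $q\colon W\to X$ with $W\in\cV_{n-1}$. By \eqref{E:sequence}, $\Coker f=\Coker fq\in\cV_n$ and $\Ker fq\in\cV_{n-1}$. The latter module surjects onto $\Ker f$. Also $\Ker f\in\cV_n$, by \eqref{E:sequence} and the inclusion $\cV_n\subseteq\cV_{n+1}$.

(2) Closure under products and coproducts is inherited from $\cV_{n-1}$ and $\cV_n$. Closure under kernels and cokernels follows from (1).

(3) By (2) we have $V/N\in\cX_{n+1}\subseteq\cV_{n+1}$. Apply \eqref{E:sequence} to $V\to V/N$.

(4) Put $B=B_{n+1}$. Every $B$-module is a quotient of a module in $\cV_n$, and $\cV_n$ consists of $B$-modules. Hence $B$ is a summand of a module in $\cV_n$, so $B\in\cV_n$. An extension of $B$ by a module in $\cV_n$ lies in $\cV_n$. It is thus an extension of $B$-modules, and it splits. So $\Ext^1_A(B,\cV_n)=0$.

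Choose a surjection $V\to(B_B)^+$ with $V\in\cV_n$. Dualizing, we embed the right module $B$ in $V^+$. Definability gives $V^{++}\in\cV_n$, so
$$\Tor_1^A(V^+,B)^+\cong\Ext^1_A(B,V^{++})=0.$$
The functor $\Tor_1^A(-,B)$ is left exact, and therefore $\Tor_1^A(B,B)=0$.
\end{proof}

\begin{proposition}\label{P:recover}
For the chain $(\lambda_n)$ of Lemma~\ref{L:recover}, the classes $\cF_n=\cV_n\cap\cE_n$ are the torsion-free classes of a reduced marking. Proposition~\ref{P:construction} assigns to it the given sequence $(\cV_n)$.
\end{proposition}
\begin{proof}
We first claim that, for $M\in\cX_{n+1}$,
\begin{equation}\label{E:detect}
M\in\cV_n\quad\Longleftrightarrow\quad\gamma^0_nM\in\cV_n.
\end{equation}
Let $I$ be the image of $\gamma^0_nM\to M$. Both $I$ and $M/I$ lie in $\cX_{n+1}$. By \eqref{E:five}, $M/I$ embeds in $B_n\otimes_AM\in\cV_n$, so $M/I\in\cV_n$ by Lemma~\ref{L:recover}(3). That statement and closure under extensions show that $M\in\cV_n$ if and only if $I\in\cV_n$. Next consider the exact sequence
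$$0\to\Tor_1^A(B_n,M)\to\gamma^0_nM\to I\to0,$$
whose first term lies in $\cX_n$. Lemma~\ref{L:recover}(1) and closure under extensions show that $I\in\cV_n$ if and only if $\gamma^0_nM\in\cV_n$. This proves \eqref{E:detect}.

The class $\cF_n$ is closed under extensions and direct limits. It is closed under subobjects in $\cE_n$ by Lemma~\ref{L:recover}(3), and under products in $\cE_n$ by \eqref{E:detect}. The abelian category $\cE_n$ is complete, cocomplete and well-powered. Hence $\cF_n$ is the torsion-free class of a torsion pair $(\cT_n,\cF_n)$ in $\cE_n$ \cite{D}.

Since $B_{n+1}\in\cV_n$, we get $\Ker\mu_n\in\cF_n$ from \eqref{E:mu} and \eqref{E:detect}. Let $g\colon\Coker\mu_n\to F$ be a map with $F\in\cF_n$. By Lemma~\ref{L:recover}(1), the kernel of the composite $B_n\to\Coker\mu_n\to F$ lies in $\cX_n$, so it is a left ideal of $B_n$. It contains $1$, and therefore $g=0$. Thus $\Coker\mu_n\in\cT_n$.

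The last assertion is \eqref{E:detect}.
\end{proof}

\begin{theorem}\label{T:marked}
Let $A$ be a ring of weak global dimension at most one. There are bijections between
\begin{enumerate}
\item[(i)] equivalence classes of reduced marked chains of homological ring epimorphisms starting in $A$;
\item[(ii)] t-structures in $\D(A)$ with a definable coaisle;
\item[(iii)] cosuspended TTF triples in $\D(A)$ with a definable middle term.
\end{enumerate}
The coaisle assigned to $(\lambda_n,\cT_n,\cF_n)_{n\in\Z}$ is
$$\cV=\{X\in\D(A)\mid H^n(X)\in\cX_{n+1}\text{ and }\Hom_A(\cT_n,H^n(X))=0\text{ for all }n\}.$$
\end{theorem}
\begin{proof}
The map from (i) to (ii) is given by Proposition~\ref{P:construction}, and it is surjective by Proposition~\ref{P:recover}.

For injectivity, let $(\cV_n)$ come from a reduced marked chain. Then $B_{n+1}\in\cV_n$ by \eqref{E:mu}, so $\cV_n$ contains all free $B_{n+1}$-modules. Hence $\cX_{n+1}$ is the class of cokernels of maps in $\cV_n$, and the chain is determined by $(\cV_n)$. The marking is determined as well: $\gamma^0_n$ is the identity on $\cE_n$, so $\cF_n=\cV_n\cap\cE_n$.

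The bijection between (ii) and (iii) is \cite[Theorem 2.12(1)]{AH}.
\end{proof}

\section{Classification results}

We conclude with the consequences for silting and cosilting objects.

\subsection{Commutative rings}
The following theorem contains the correspondence between silting objects and filtrations in \cite[Theorem 3.8]{AH}, since a noetherian ring has noetherian spectrum.

\begin{theorem}\label{T:commutative}
Let $A$ be a commutative ring. Assume that $|A|<\aleph_\omega$, or that $A$ has finite Krull dimension, or noetherian spectrum, or weak global dimension at most one. Then there are bijections between
\begin{enumerate}
\item[(i)] equivalence classes of silting objects of finite type in $\D(A)$;
\item[(ii)] equivalence classes of cosilting objects of cofinite type in $\D(A)$;
\item[(iii)] non-degenerate Thomason filtrations of $\Spec A$.
\end{enumerate}
The first of them is $T\mapsto T^+$. There is an integral domain of cardinality $\aleph_\omega$ for which this map is not surjective.
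\end{theorem}
\begin{proof}
The bijection between (ii) and (iii) was recalled in subsection~\ref{SS:thomason}, and $T\mapsto T^+$ is injective by \cite[Theorem 3.3]{AH}. By Lemma~\ref{L:criterion}, it remains to see that Theorem~\ref{T:positive} applies.

If $|A|<\aleph_\omega$, use case (a), and if the spectrum is noetherian, use case (d). If $A$ has finite Krull dimension, then (c) holds, because sheaf cohomology on a spectral space vanishes above its Krull dimension \cite{Sc}. If $A$ has weak global dimension at most one, then each $A_\p$ is a valuation domain, so every quasi-compact open subset of $\Spec A_\p$ is affine. Since $H^i(U,\cO_U)$ commutes with localization, (c) holds with $d=0$.

The final statement is Theorem~\ref{T:counter}.
\end{proof}

We do not decide whether $T\mapsto T^+$ is surjective for noncommutative rings of cardinality less than $\aleph_\omega$, or for all hereditary rings.

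\subsection{Rings of weak global dimension at most one}
Non-degeneracy of the t-structure in Theorem~\ref{T:marked} does not depend on the marking. The criterion is the one found for minimal triples in \cite[Proposition 5.7]{AH}.

\begin{theorem}\label{T:cosilting}
Let $A$ be a ring of weak global dimension at most one. The correspondence of Theorem~\ref{T:marked} restricts to a bijection between
\begin{enumerate}
\item[(i)] equivalence classes of reduced marked chains with $\bigcap_n\cX_n=0=\bigcap_n\cL_n$;
\item[(ii)] equivalence classes of pure-injective cosilting objects in $\D(A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Theorem 4.6]{L}, the classes in (ii) correspond to the non-degenerate t-structures $(\cU,\cV)$ with $\cV$ definable. The class $\bigcap_n\cV[n]$ consists of the complexes with all cohomology in $\bigcap_n\cV_n=\bigcap_n\cX_n$. It remains to show that $\bigcap_n\cU[n]={}^{\perp_\Z}\cV$ vanishes if and only if $\bigcap_n\cL_n$ does.

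Let $Z\in{}^{\perp_\Z}\cV$. As $B_n^+\in\cX_n\subseteq\cV_n$, we have $(B_n\lten_AZ)^+\cong\RHom_A(Z,B_n^+)=0$ for all $n$. By \eqref{E:kunneth}, all cohomology modules of $Z$ lie in $\bigcap_n\cL_n$.

Conversely, let $M\in\bigcap_n\cL_n$, $X\in\cV$ and $i\in\Z$. The cohomology of $\tau^{\le i}X$ lies in $\cX_{i+1}$, so this complex comes from $\D(B_{i+1})$ \cite[Theorem 4.4(i)]{AH}. Since $B_{i+1}\lten_AM=0$, adjunction gives
$$\Hom_{\D(A)}(M,X[i])\cong\Hom_{\D(A)}(M,(\tau^{\le i}X)[i])=0.$$
Thus $M\in{}^{\perp_\Z}\cV$.
\end{proof}

\begin{example}
(1) Take $B_n=0$ for $n\le0$ and $B_n=A$ for $n\ge1$. Then $\cE_0=\AMod$, and all other $\cE_n$ vanish. A reduced marking is a torsion pair in $\AMod$ whose torsion-free class contains $A$ and is closed under direct limits, that is, a cotilting torsion pair. Over the Kronecker algebra, this chain and its shifts account for the exceptional t-structures in \cite[Theorem 6.9(ii)]{AH}, which are not minimal.

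(2) The condition $\Coker\mu_n\in\cT_n$ cannot be omitted. Let $A=\Z$, with $B_n=\Q$ for $n\le0$ and $B_n=\Z$ for $n\ge1$. Then $\cE_0$ is the category of torsion groups. For $\cF_0=\cE_0$, the formula of Proposition~\ref{P:construction} would give $\cV_{-1}=\Q\text{-}\mathrm{Mod}$ and $\cV_0=\Z\text{-}\mathrm{Mod}$. The map $\Q\to\Q/\Z$ then violates \eqref{E:sequence}.
\end{example}

\end{document}
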